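\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hilb}{\mathrm{Hilb}^{3t+1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Hom}{Hom}
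\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Twisted cubics on smooth Gushel--Mukai varieties]{Twisted cubics on smooth Gushel--Mukai varieties and double EPW cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh, Guo, Liu and Zhang proved that the double EPW cube of a general Gushel--Mukai (GM) fourfold is the maximal rationally connected (MRC) quotient of its Hilbert scheme of twisted cubics. We treat every smooth GM fourfold. The Cohen--Macaulay cubics always form an integral sevenfold whose MRC quotient is the double EPW cube, and each plane in the fourfold contributes one more component, which is rationally connected. The quotient map is explicit, and we prove an analogous theorem for all smooth GM varieties of dimensions $3$, $5$ and $6$. Finally, we determine exactly when the Hilbert scheme of a fourfold is smooth, and in that case we resolve the quotient map by one blow-up.
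\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational curves of small degree on Fano fourfolds of K3 type are a main source of explicit hyperk\"ahler varieties. For cubic fourfolds, the constructions come with precise hypotheses. Lines give a hyperk\"ahler fourfold for every smooth cubic \cite{BD85}, and twisted cubics give a hyperk\"ahler eightfold for every smooth cubic without a plane \cite{LLSvS17}. Conics on a Gushel--Mukai (GM) fourfold lead to the double dual EPW sextic. This was shown for general fourfolds in \cite{IM11} and extended beyond the general case in \cite{DK24}.

A smooth GM fourfold $X$ also has a \emph{double EPW cube} $\wt C_X$ \cite{IKKR19,DK20}. This sixfold is either a hyperk\"ahler manifold, or has finitely many singular points and a hyperk\"ahler resolution \cite{Riz24}. Iliev and Manivel conjectured that $\wt C_X$ is the maximal rationally connected (MRC) quotient of the Hilbert scheme $\Hilb_X$ of twisted cubics. Feyzbakhsh, Guo, Liu and Zhang proved this for general $X$ \cite[Theorem 1.1]{FGLZ25}. Their argument deforms Bridgeland stable objects from a very general fourfold, so the open set where it applies is not explicit. Our first theorem has no generality assumption.

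\begin{theorem}[Theorem \ref{thm-mrc}]\label{intro-1}
Let $X$ be any smooth GM fourfold, ordinary or special, and let $m<\infty$ be the number of planes in $X$. Then $\Hilb_X$ has exactly $m+1$ irreducible components.
\begin{enumerate}
\item The closure of the locus of Cohen--Macaulay cubics is a component of dimension $7$. It is birational to a conic bundle over $\wt C_X$, which is its MRC quotient.
\item The other $m$ components are rationally connected of dimension $13$.
\end{enumerate}
In particular, $\Hilb_X$ is integral with MRC quotient $\wt C_X$ if and only if $X$ contains no plane.
\end{theorem}

Smooth GM fourfolds with a plane do exist \cite[Section 7]{DIM15}.

\subsection*{Twisted cubics and nets of quadrics}
Theorem \ref{intro-1} comes from a projective construction of the quotient map, of the kind suggested in the introduction of \cite{FGLZ25}. It works in every dimension. The quadrics containing a GM variety $X$ form a $6$-dimensional space $V_6$. For a general twisted cubic $C\subset X$, the subspace
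\[\beta(C):=\{v\in V_6\mid \text{the quadric $v$ contains the span of }C\}\]
has dimension $3$. On the other hand, $X$ determines a Lagrangian subspace $A\subset\wedge^3V_6$. This gives subvarieties $Z_A^{\ge k}\subset \Gr(3,V_6)$ of dimensions $9,8,6,3$ for $k=0,1,2,3$, with canonical double covers $\wt Z_A^{\ge k}$ (see Section \ref{subsec-epw}). For a fourfold, $\wt C_X=\wt Z_A^{\ge2}$. All four covers arise from twisted cubics.

\begin{theorem}[Theorem \ref{thm-all}]\label{intro-2}
Let $X$ be any smooth GM variety of dimension $n\in\{3,4,5,6\}$. The scheme $\HH_X$ of Cohen--Macaulay twisted cubics on $X$ is an integral local complete intersection of dimension $4n-9$. The map $\beta$ lifts to a dominant rational map
\[\alpha\colon \HH_X\dashrightarrow \wt Z_A^{\ge 6-n}.\]
Birationally, $\alpha$ is an \'etale locally trivial fibration whose fiber is a point, $\PP^1$, $\PP^3$, or a smooth quadric sixfold, for $n=3,4,5,6$ respectively.
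\end{theorem}

For $n=3$ we have $\HH_X=\Hilb_X$. So the Hilbert scheme of twisted cubics on every smooth GM threefold is integral and birational to $\wt Z_A^{\ge3}$.

\subsection*{Smoothness}
For a cubic fourfold without planes, the space of twisted cubics is smooth and its MRC quotient map is a morphism \cite{LLSvS17}. For GM fourfolds we find the exact range of the first property. Throughout that range $\alpha$ fails to be a morphism, but one blow-up resolves it.

\begin{theorem}[Theorems \ref{thm-smooth} and \ref{thm-blowup}]\label{intro-3}
Let $X$ be a smooth GM fourfold. Then $\Hilb_X$ is smooth if and only if the following three conditions hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\wt C_X$ is smooth;
\item the Hilbert scheme of lines on $X$ is smooth;
\item $X$ contains only one quadric surface, and this surface is smooth.
\end{enumerate}
They hold for general $X$. When they hold, the indeterminacy locus of $\alpha$ consists of two disjoint copies of $\PP^5$. Blowing them up gives a morphism to $\wt C_X$, which is a smooth $\PP^1$-fibration outside a subset of $\wt C_X$ of codimension at least $3$.
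\end{theorem}

\subsection*{Related work}
The closest earlier work is \cite{FGLZ25}, which identifies the quotient through the period computation of \cite{KKM22}. We use neither stability conditions nor periods. Two geometric objects that we use appear, for general fourfolds, in \cite[Section 3]{FGLZ25}: the $2$-dimensional subspace of $V_5$ attached to a general cubic, and the residual line of a cubic in a sub-Grassmannian. Smoothness along the cubics on the $\sigma$-quadric of a general fourfold is \cite[Lemma 5.1]{FGLZ25}, and smoothness and irreducibility for general threefolds are in \cite[Appendix B]{FGLZ25}. More recently, Li Bassi showed that for very general $X$ the quotient map has no rational section \cite[Proposition 6.3]{LB26}.

Our method of comparing a Hilbert scheme with a relative orthogonal Grassmannian follows the treatment of conics and quadrics in \cite{IM11,DK24}. The map $\beta$ is the analogue for curves of the map defined in \cite{IKKR19} on triples of points of a K3 surface of degree $10$.

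\subsection*{Plan of the paper}
Section \ref{sec-pre} collects the results that we quote. In Section \ref{sec-cubics}, we sort twisted cubics by the rank of the Pl\"ucker quadrics on their span, and describe those of ranks one and two by means of lines. Section \ref{sec-three} relates cubics of rank three to the covers $\wt Z_A^{\ge k}$. In Section \ref{sec-mrc}, we show that these cubics are dense and deduce Theorems \ref{intro-1} and \ref{intro-2}. Section \ref{sec-smooth} proves Theorem \ref{intro-3}.

\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$. All GM varieties are smooth of dimension at least $3$.
\item $V_i$ is a vector space of dimension $i$, and $\ct$ denotes contraction.
\item $\langle Z\rangle$ is the linear span of $Z$. A linear space $L$ is written $\PP(\hat L)$.
\item For a subscheme $Z$ of a given $\PP^3$, we write $I_d(Z)$ for the space of forms of degree $d$ on this $\PP^3$ that vanish on $Z$.
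\item $F_1(Y)$ is the Hilbert scheme of lines on $Y$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

This section recalls what we need about GM varieties, EPW strata and curves of degree three.

\subsection{Gushel--Mukai varieties}
Fix $V_5$ and an isomorphism $\wedge^5V_5\cong\CC$. Let $\overline W=\CC\nu\oplus\wedge^2V_5$, with projection $\mu\colon\overline W\to\wedge^2V_5$. The cone $\CGr\subset\PP(\overline W)$ over $\Gr(2,V_5)$ is cut out by the Pl\"ucker quadrics
\[q_v(w)=v\wedge\mu(w)\wedge\mu(w),\qquad v\in V_5.\]
Let $G=\CGr\setminus\{[\nu]\}$, and let $\cU$ be the pull-back to $G$ of the tautological subbundle. For a line $L\subset G$, there is a unique $3$-dimensional $V_3(L)\subset V_5$ with $\mu(\hat L)\subset\wedge^2V_3(L)$.

A GM variety of dimension $n$ is a smooth dimensionally transverse intersection $X=\CGr\cap\PP(W)\cap Q$, where $\dim W=n+5$ and $Q$ is a quadric. We refer to \cite{DK18} for the following. The variety $X$ lies in $G$. Its Picard group is generated by the hyperplane class $H$, with $H^n=10$ and $K_X=-(n-2)H$. It is cut out in $\PP(W)$ by a space of quadrics $V_6=V_5\oplus\CC v_0$, whose elements we denote by $q_v$.

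Put $W_0=\mu(W)$. If $\nu\notin W$, then $X$ is \emph{ordinary} and we identify $W_0$ with $W$. Otherwise $X$ is \emph{special}, $q_{v_0}(\nu)\ne0$, and we identify $W_0$ with the $q_{v_0}$-orthogonal of $\nu$. The Lagrangian subspace of $X$ is
\begin{equation}\label{eq-A}
A=\{\xi+v_0\wedge w\in\wedge^3V_5\oplus (v_0\wedge W_0)\mid \xi\wedge w'+q_{v_0}(w,w')=0\ \ \forall w'\in W_0\}.
\end{equation}
It does not depend on $v_0\in V_6\setminus V_5$ and contains no decomposable vectors \cite[Section 3]{DK18}. We also use three further facts.
\begin{enumerate}[label=(G\arabic*)]
\item Every non-zero skew form in $W_0^\perp\subset\wedge^2V_5^\vee$ has rank $4$, and non-proportional forms have different kernels. If $\dim W_0^\perp=2$, the kernels form a smooth conic in $\PP(V_5)$ \cite[Lemma 2.1, Corollary 2.2]{DK24}.
\item $X$ contains no $\PP^3$ if $n\le5$, and finitely many if $n=6$ \cite[Theorem 4.2]{DK19}.
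\item Every GM threefold contains a line \cite{Sho79}.
\end{enumerate}

For $E\subset\wedge^2V_5$, put $W_E=W\cap\mu^{-1}(E)$. If $E=V_2\wedge V_5$ or $E=\wedge^2V_4$, all forms in $E^\perp$ have rank at most $2$. So (G1) gives $W_0+E=\wedge^2V_5$, and $W_E$ has dimension $n+2$ or $n+1$, respectively.

\subsection{EPW strata and their double covers}\label{subsec-epw}
For $U\in\Gr(3,V_6)$, let $T_U=\wedge^2U\wedge V_6$. This is a Lagrangian subspace of $\wedge^3V_6$. Put
\[Z_A^{\ge k}=\{U\mid\dim(A\cap T_U)\ge k\},\qquad Z_A^k=Z_A^{\ge k}\setminus Z_A^{\ge k+1},\]
with the scheme structure given by the minors of the pairing $A\times T_U\to\wedge^6V_6$. The following hold whenever $A$ has no decomposable vectors.
\begin{enumerate}[label=(E\arabic*)]
\item For $k\le3$, the scheme $Z_A^{\ge k}$ is integral and normal of codimension $\binom{k+1}2$, and $Z_A^k$ is smooth. The set $Z_A^{\ge4}=Z_A^4$ is finite, and empty for general $A$ \cite{IKKR19}, \cite[Theorem 2.1]{Riz24}.
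\item For $k\le3$ there is a normal double cover $\wt Z_A^{\ge k}\to Z_A^{\ge k}$ \cite[Theorem 5.7]{DK20}, defined as follows. On $Z_A^k$, put $\cK_U=A\cap T_U$. The determinant of the perfect pairing between $A/\cK_U$ and $T_U/\cK_U$ trivializes the square of $\det\cK\otimes\oh(2)$, and one extracts its square root.
\item If $Z_A^4=\varnothing$, then $\wt Z_A^{\ge2}$ is a hyperk\"ahler manifold \cite[Theorem 1.1]{IKKR19}. Otherwise it is singular and has a projective hyperk\"ahler resolution \cite[Section 1, (b) and (c)]{Riz24}.
\item For a hyperplane $U_5\subset V_6$ we have $\dim(A\cap\wedge^3U_5)\le3$. Equality holds for finitely many $U_5$, and for none if $A$ is general. This is due to O'Grady, see \cite[Theorem B.2]{DK18}.
\item Let $X$ be a fourfold and let $U\in Z_A^k$ be contained in $V_5$. Then $X\cap\PP(W_{\wedge^2U})$ is a quadric of corank $k-j$ in $\PP^{1+j}$ for some $j\in\{0,1,2\}$ \cite[Proposition 4.10]{DK18}. So it contains a line if $k\ge2$, and a plane if $k=4$.
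\end{enumerate}

We include a proof that the covers are non-trivial, since for $k=3$ the cover is usually \'etale.

\begin{lemma}\label{lem-connected}
The scheme $\wt Z_A^{\ge k}$ is irreducible for $0\le k\le3$.
\end{lemma}

\begin{proof}
Let $U_0\in Z_{A_0}^{k+1}$ and $K=A_0\cap T_{U_0}$. For $(A,U)$ analytically close to $(A_0,U_0)$, the pairing $A\times T_U\to\CC$ can be written as the sum of a non-degenerate quadratic form and a form $\Psi_A(U)\in\Sym^2K^\vee$ \cite[proof of Proposition 2.6]{Riz24}. Thus $Z_A^k$ is the locus where $\Psi_A$ has rank one, and its cover is the pull-back of $K^\vee\setminus0\to\Sym^2K^\vee$, $l\mapsto l^2$. It suffices to connect $l$ to $-l$ in the cover.

If $k\le2$, such a point $U_0$ exists for every $A_0$, and $\Psi_{A_0}$ is a submersion by \cite[Proposition 2.3]{Riz24}. The claim follows because $K^\vee\setminus0$ is connected.

If $k=3$, the same proposition shows that $\Psi_{A_0}$ is an immersion onto a hypersurface whose tangent hyperplane at $0$ is given by a non-degenerate element of $\Sym^2K$. So the cover is locally a punctured threefold node for $A=A_0$, and is the Milnor fiber of this node for nearby $A$ with $Z_A^4=\varnothing$. Both are connected. This settles all $A_0$ with $Z_{A_0}^4\neq\varnothing$. Such $A_0$ exist \cite[Section 1]{Riz24}, so it also settles some $A$ with $Z_A^4=\varnothing$. The Lagrangians with $Z_A^4=\varnothing$ form a connected set, over which the $Z_A^3$ vary in a smooth proper family. Hence the cover is connected for all of them.
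\end{proof}

\subsection{Curves of degree three}\label{subsec-curves}
A \emph{twisted cubic} is a subscheme with Hilbert polynomial $3t+1$, and CM stands for Cohen--Macaulay. We use the following facts from \cite[Corollary 1.38]{San14} and \cite{PS85}.

A twisted cubic that is not CM contains a unique plane cubic, defined in it by an ideal of length one. A CM twisted cubic $C$ has $H^1(\oh_C)=0$ and spans a $\PP^3$. Its ideal there is generated by the three maximal minors of a $2\times3$ matrix of linear forms, and the rows of the matrix are a basis of the linear syzygies among the minors. Conversely, if the minors of such a matrix define a curve, it is a CM twisted cubic. By the Hilbert--Burch theorem, both statements hold locally in families. The CM twisted cubics in $\PP^3$ form a smooth variety of dimension $12$.

We will often use that two coprime quadrics have no linear syzygy. Quadrics with a common factor are handled by the next lemma.

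\begin{lemma}\label{lem-factor}
Let $C\subset\PP^3$ be a CM twisted cubic, $L=\{y=z=0\}$ a line, and $x,x'$ non-zero linear forms.
\begin{enumerate}
\item If $xI_1(L)\subset I_2(C)$, then $(I_C:x)=I_L$. Hence $L\subset C$, and $I_C=(xy,xz,f)$ for a unique $[f]\in\PP(I_2(L)/xI_1(L))\cong\PP^4$.
\item If $f\in I_2(L)$ is not divisible by $x$, then $(xy,xz,f)$ defines a CM twisted cubic.
\item If $xx'\in I_2(C)$, then $(I_C:x)$ or $(I_C:x')$ is the ideal of a line.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $x$ embeds $\oh_{\PP^3}/(I_C:x)$ in $\oh_C(1)$. So $(I_C:x)$ defines a CM subcurve of $C$ of some degree $d_x\ge1$. In (1), this curve lies in $L$, hence equals $L$. In (3), it lies in $C\cap\{x'=0\}$, whose one-dimensional part has degree $3-d_{x'}$. Thus $d_x+d_{x'}\le3$. For (2), write $f=ay+bz$ and use the matrix $\left(\begin{smallmatrix}y&z&0\\-b&a&x\end{smallmatrix}\right)$.
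\end{proof}

\section{Twisted cubics on Gushel--Mukai varieties}\label{sec-cubics}

Throughout this section, $X$ is a GM variety of dimension $n$. For $Y=X$ or $G$, let $\HH_Y\subset\Hilb_Y$ be the open subscheme of CM cubics, with universal curve $\pi\colon\cC\to\HH_Y$. We write $\langle C\rangle=\PP(R)$, and $\cI$ for the rank $3$ bundle with fibers $I_2(C)\subset\Sym^2R^\vee$.

\subsection{Basic properties}

\begin{lemma}\label{lem-zero-locus}
The scheme $\HH_G$ is smooth of dimension $22$, and $\HH_X\subset\HH_G$ is the zero scheme of a section $s_X$ of a vector bundle of rank $31-4n$. In particular, every component of $\HH_X$ has dimension at least $4n-9$.
\end{lemma}

\begin{proof}
The sevenfold $G$ is homogeneous under $\Hom(\wedge^2V_5,\CC)\rtimes\mathrm{GL}(V_5)$, so $T_G$ is globally generated. Moreover $c_1(T_G)=6H$. Hence $H^1(T_G|_C)=0$ and $h^0(T_G|_C)=25$ for $[C]\in\HH_G$.

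Consider the pairs formed by a CM twisted cubic $C_0\subset\PP^3$ and an embedding $f\colon C_0\to G$ with $f^*\oh(1)\cong\oh_{C_0}(1)$. As $H^1(\oh_{C_0})=0$, they form an open subscheme of the relative scheme of morphisms. It is smooth of dimension $12+25$, and it is a $\mathrm{PGL}_4$-torsor over $\HH_G$. This proves the first claim. The equations of $X$ in $G$ give a section of $\pi_*\oh_\cC(1)^{\oplus 6-n}\oplus\pi_*\oh_\cC(2)$, which proves the second.
\end{proof}

\begin{definition}
The \emph{rank} of $[C]\in\HH_G$ is the rank of the map $V_5\to I_2(C)$, $v\mapsto q_v|_R$. We write $\HH_Y^r\subset\HH_Y$ for the locus of rank $r$. We write $\HH_X^\circ\subset\HH_X$ for the open subscheme where $\langle C\rangle\cap X$ has dimension one.
\end{definition}

Note that $\HH_X^3$ is open in $\HH_X^\circ$, and that $\HH_X^\circ$ contains no cubic of rank zero.

Let $p(w)\in V_5^\vee$ be the form $v\mapsto q_v(w)$. It vanishes on the support of the bivector $\mu(w)$, so
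\begin{equation}\label{eq-syz}
p(w)\ct\mu(w)=0\qquad\text{for all }w\in\overline W.
\end{equation}
This identity controls the position of $R$.

\begin{lemma}\label{lem-types}
Let $[C]\in\HH_G^r$, and let $K$ be the kernel of $V_5\to I_2(C)$.
\begin{enumerate}
\item If $r=1$, then $\mu(R)\subset\wedge^2K$.
\item If $r=3$, then $\mu(R)\subset K\wedge V_5$.
\item If $r=2$, the image of $V_5$ is $xI_1(L)$ for a linear form $x$ and a line $L\subset C$ with $V_3(L)=K$. Moreover $\mu(R)\subset K\wedge V_5$, and the induced map
\[R\to (K\wedge V_5)/{\wedge^2K}=K\otimes V_5/K\]
has kernel $\hat L$ and image $v\otimes V_5/K$ for some non-zero $v\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p|_R=\sum_{i=1}^rf_i\lambda_i$, where the $\lambda_i$ are a basis of $K^\perp$ and the $f_i\in I_2(C)$ are independent. By \eqref{eq-syz}, we have $\sum f_i\cdot(\lambda_i\ct\mu)=0$ on $R$. If $r=1$, this gives $\lambda_1\ct\mu(R)=0$, which is (1).

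If $r=3$, the skew matrix of linear forms $m_{ij}=\mu(\lambda_i,\lambda_j)$ kills $(f_1,f_2,f_3)$. So $(m_{23},m_{31},m_{12})$ is proportional to $(f_1,f_2,f_3)$ over the function field. The $f_i$ are quadrics without a common factor, so all $m_{ij}$ vanish. This is (2).

If $r=2$, the maps $\lambda_i\ct\mu$ cannot both vanish on $R$. Otherwise $\mu(R)\subset\wedge^2K$ with $\dim K=3$, and $p|_R=0$. So $f_1,f_2$ have a linear syzygy, and $f_1=xy$, $f_2=xz$ with $y,z$ independent. It follows that $\lambda_1\ct\mu=zv$ and $\lambda_2\ct\mu=-yv$ for a non-zero $v\in V_5$. Skew-symmetry gives $\lambda_1(v)=\lambda_2(v)=0$, so $v\in K$. These formulas give (3) with $L=\{y=z=0\}$, which lies in $C$ by Lemma \ref{lem-factor}(1).
\end{proof}

\begin{remark}
In the terminology of \cite{FGLZ25}, cubics of rank $0$ are $\sigma$-cubics, those of rank $1$ are $\rho$-cubics, and those of ranks $2$ and $3$ are $\tau$-cubics. The span of a cubic of rank $2$ meets the Grassmannian in a scheme containing a plane. So the equality $\langle C\rangle\cap\Gr(2,V_5)=C$ of \cite[Lemma 3.11]{FGLZ25} requires rank $3$, and we treat rank $2$ separately.
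\end{remark}

\subsection{Cubics of rank two}

\begin{proposition}\label{prop-two}
We have $\dim(\HH_X^2\cap\HH_X^\circ)\le\dim F_1(X)+2n-6$. If $F_1(X)$ is smooth of dimension $2n-5$, then $\HH_X$ is smooth along $\HH_X^2\cap\HH_X^\circ$.
\end{proposition}

\begin{proof}
\textbf{Step I}. \emph{Parameterizing the spans.}
For a line $L\subset G$, put $K=V_3(L)$ and $B=\mu^{-1}(\wedge^2K)$. Let $M_L$ be the space of linear maps
\[\psi\colon V_5/K\to\mu^{-1}(K\wedge V_5)/\hat L\]
whose reduction modulo $B$ has the form $u\mapsto v_\psi\otimes u\in K\otimes V_5/K$ for some $v_\psi\in K$. Then $\dim M_L=3+4=7$. If $v_\psi\ne0$, the image of $\psi$ is $R_\psi/\hat L$ for a $4$-dimensional space $R_\psi$. By Lemma \ref{lem-types}(3), the span of every cubic of rank $2$ has this form.

For $w\in R_\psi$, write $\mu(w)=v_\psi\wedge u+\eta$ with $\eta\in\wedge^2K$. Then $\mu(w)\wedge\mu(w)=2v_\psi\wedge\eta\wedge u$. So the Pl\"ucker quadrics span $x_\psi I_1(L)$ on $R_\psi$, where $x_\psi$ is the linear form $w\mapsto v_\psi\wedge\eta\in\wedge^3K$.

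\smallskip
\textbf{Step II}. \emph{The condition $R_\psi\subset W$.}
For $L\subset X$, this condition says that $\psi$ is in the kernel of the natural map
\[\varepsilon_L\colon M_L\to\Hom(V_5/K,\overline W/W).\]
We claim that $\varepsilon_L$ is surjective if its kernel contains some $\psi$ with $v_\psi\ne0$. Let $J=(W+B)^\perp\subset W_0^\perp$. The cokernel of $\varepsilon_L$ is that of
\[K\to(V_5/K)^\vee\otimes J^\vee,\qquad v\mapsto\big((u,\omega)\mapsto\omega(v,u)\big).\]
The kernel of this map consists of the vectors of $K$ that lie in the kernel of every $\omega\in J$, and it contains $v_\psi$. By (G1), either $J=0$, or $\dim J=1$ and this kernel is a line. In both cases the map is surjective. Hence $\dim\ker\varepsilon_L=2n-5$.

A cubic in $\HH_X^2\cap\HH_X^\circ$ satisfies $q_{v_0}|_R\notin xI_1(L)$. So it equals $\PP(R)\cap X$ and is determined by $L$ and $[\psi]\in\PP(\ker\varepsilon_L)$. This proves the bound.

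\smallskip
\textbf{Step III}. \emph{Smoothness.}
The variety $F_1(G)$ is homogeneous of dimension $10$. Consider the triples $(L,\psi,[f])$ with $L\subset G$, $\psi\in M_L$, $v_\psi\ne0$, $x_\psi\ne0$ and $[f]\in\PP(I_2(L)/x_\psi I_1(L))$. Those for which $x_\psi I_1(L)$ and $f$ define a curve missing $[\nu]$ form a smooth variety $Y$ of dimension $21$. Lemma \ref{lem-factor}(2) gives a morphism $Y\to\HH_G$ whose image contains $\HH^2_G$.

Near a point over $[C]\in\HH_X^2\cap\HH_X^\circ$, the scheme-theoretic preimage of $\HH_X$ is defined by
\[L\subset X,\qquad\varepsilon_L(\psi)=0,\qquad[f]=[q_{v_0}|_{R_\psi}].\]
By Step II, it is locally a vector bundle of rank $2n-5$ over $F_1(X)$. Under our assumption it is therefore smooth of codimension $31-4n$ in $Y$. So the pull-back of $s_X$ has surjective differential, and then so does $s_X$ at $[C]$.
\end{proof}

\subsection{Cubics of rank one}
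Since $\cU^\vee$ is globally generated, $\pi_*(\cU^\vee|_\cC)$ is a vector bundle of rank $5$. Let $\Theta\subset\HH_X^\circ$ be the zero scheme of the determinant of
\[V_5^\vee\otimes\oh\to\pi_*(\cU^\vee|_\cC).\]
The kernel at $[C]$ is $\{\lambda\mid\lambda\ct\mu(R)=0\}$. It has dimension at most one, since otherwise $C$ has rank zero. So $\Theta$ represents the pairs $([C],V_4)$ with $[C]\in\HH_X^\circ$, $V_4\subset V_5$ and $R\subset W_{\wedge^2V_4}$. The quadrics in $V_4$ vanish on $W_{\wedge^2V_4}$. Hence, by Lemma \ref{lem-types}(1), the points of $\Theta$ are those of $\HH_X^1\cap\HH_X^\circ$.

Now consider
\[\Phi=\{(L,V_4,R)\mid L\subset X,\ V_3(L)\subset V_4\subset V_5,\ \hat L\subset R\subset W_{\wedge^2V_4},\ \dim R=4\}.\]
It is a $\Gr(2,n-1)$-bundle over a $\PP^1$-bundle over $F_1(X)$. So it is smooth over $F_1(X)$ of relative dimension $2n-5$. Let $\Phi^\circ\subset\Phi$ be the open subscheme where $\PP(R)\cap X$ is a curve.

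\begin{proposition}\label{prop-one}\leavevmode
\begin{enumerate}
\item There is an isomorphism of schemes $\Theta\cong\Phi^\circ$, under which
\[\det\cI|_\Theta\cong\det(V_6/V_4)^{\otimes2}\otimes\det(R/\hat L).\]
\item On $\HH_X^\circ$, the zero scheme of $\wedge^3V_6\otimes\oh\to\det\cI$ is $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): On both $\Theta$ and $\Phi^\circ$, the space $V_6/V_4$ restricts to a pencil of quadrics on $\PP(R)$ without a common factor. Locally on $\Phi^\circ$, write $L=\{a_1=b_1=0\}$ and write a basis of the pencil as $a_1b_i-b_1a_i$ for $i=2,3$. The columns $(a_i,b_i)$ are unique up to multiples of $(a_1,b_1)$. The minors of
\[\begin{pmatrix}a_1&a_2&a_3\\b_1&b_2&b_3\end{pmatrix}\]
define a family of CM twisted cubics in $\PP(R)\cap X$. This gives a morphism $\Phi^\circ\to\Theta$.

Conversely, locally on $\Theta$ choose a Hilbert--Burch matrix such that the pencil is spanned by the two minors involving the first column. This column is well defined up to row operations. Its entries are independent at each point, because the pencil has no common factor. They define a family of lines in $\PP(R)\cap X$. The two constructions are mutually inverse.

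Finally, let $f_2,f_3$ be the above basis of the pencil. Sending $(f_2\wedge f_3)\otimes(a_1\wedge b_1)^{-1}$ to $a_2b_3-a_3b_2$ identifies $\det(V_6/V_4)\otimes\det(R/\hat L)$ with $\cI/(V_6/V_4)$.

(2): Let $\Delta$ be this zero scheme. We have $\Theta\subset\Delta$, because $V_4$ maps to zero in $\cI|_\Theta$. On $\Delta$, the image of $V_6$ in $\cI$ is a subbundle of rank $2$. A local basis $f_1,f_2$ is coprime at each point. Write $p|_R=f_1\lambda_1+f_2\lambda_2$ with $\lambda_i\in V_5^\vee\otimes\oh_\Delta$. The map $(f_1,f_2)\colon (R^\vee)^{\oplus2}\to\Sym^3R^\vee$ is injective on each fiber. So \eqref{eq-syz} gives $\lambda_i\ct\mu(R)=0$ over $\Delta$. As there are no cubics of rank zero in $\HH_X^\circ$, one of the $\lambda_i$ is non-zero at any given point. Hence $\Delta\subset\Theta$.
\end{proof}

\section{Cubics of rank three and EPW strata}\label{sec-three}

We keep the GM variety $X$ of dimension $n$ and put $\ell=6-n$. In this section we identify $\HH_X^3$ with an open subscheme of a relative orthogonal Grassmannian.

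\subsection{A family of quadrics}
Let $\Omega=\Gr(3,V_6)\setminus\Gr(3,V_5)$, and fix a generator of $V_6/V_5$. For $U\in\Omega$, write $U=V_2\oplus\CC v_0$, where $V_2=U\cap V_5$ and $v_0$ lifts the generator. Put
\[\cW_U=W_{V_2\wedge V_5},\qquad q_U=q_{v_0}|_{\cW_U}.\]
The quadrics in $V_2$ vanish on $\cW_U$. So $q$ is a well-defined quadratic form on a vector bundle $\cW$ of rank $n+2$ over $\Omega$.

\begin{lemma}\label{lem-corank}\leavevmode
\begin{enumerate}
\item The scheme where $q$ has corank at least $k$ is $Z_A^{\ge k}\cap\Omega$. For $k\le3$, the discriminant double cover of $\cW/\ker q$ over $Z_A^k\cap\Omega$ is the restriction of $\wt Z_A^{\ge k}$.
\item For $V_4\subset V_5$ and $v_0\notin V_5$, the corank of $q_{v_0}$ on $W_{\wedge^2V_4}$ is the dimension of $A\cap\wedge^3(V_4\oplus\CC v_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=V_2\wedge V_5$ in case (1) and $E=\wedge^2V_4$ in case (2). View $E^\perp$ in $\wedge^3V_5$. Then $T=E^\perp\oplus(v_0\wedge E)$ equals $T_U$ or $\wedge^3(V_4\oplus\CC v_0)$, respectively. The pairing between $A$ and $T$ is
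\[(\xi+v_0\wedge w,\ \xi'+v_0\wedge w')\longmapsto w\wedge\xi'-\xi\wedge w'.\]
Filter both spaces by the conditions $w=0$ and $w\in W_0\cap E$, getting $A_1\subset A_2\subset A$ and $T_1\subset T_2\subset T$. Then $A_1=W_0^\perp$ is orthogonal to $T_2$, and $T_1=E^\perp$ is orthogonal to $A_2$. Since $W_0+E=\wedge^2V_5$, the pairings $A_1\times T/T_2\to\CC$ and $A/A_2\times T_1\to\CC$ are perfect. By \eqref{eq-A}, the pairing on $A_2/A_1\times T_2/T_1$ is $q_{v_0}|_{W_0\cap E}$.

So the matrix of the pairing is block triangular, with two invertible blocks and the block $q_{v_0}|_{W_0\cap E}$. If $X$ is special, passing from $W_0\cap E$ to $W_E$ adds the non-degenerate summand $\CC\nu$. This proves the statements about coranks. It also shows that $\xi+v_0\wedge w\mapsto w$ identifies $A\cap T$ with the kernel of the quadratic form.

To compare the covers, restrict to the subspaces $U$ transverse to a fixed $3$-dimensional subspace of $V_5$. These affine spaces cover $\Omega$. On each of them, line bundles are trivial and invertible functions are constant. So the determinant in (E2) and the discriminant of $\cW/\ker q$ differ by a non-zero constant. The two \'etale covers of $Z_A^k\cap\Omega$ thus agree over a dense open subset, and hence everywhere.
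\end{proof}

\subsection{Isotropic subspaces}
Let $\Gamma\subset\Gr_\Omega(4,\cW)$ be the scheme of pairs $(U,R)$ with $q_U|_R=0$. It is locally defined by $10$ equations in a smooth variety of dimension $4n+1$.

\begin{proposition}\label{prop-gamma}
The scheme $\Gamma$ is integral and normal of dimension $4n-9$, and is smooth at all points $(U,R)$ with $U\notin Z_A^4$. Its projection to $\Omega$ lifts to a morphism $\Gamma\to\wt Z_A^{\ge\ell}$. Over the preimage of $Z_A^\ell\cap\Omega$, this morphism is an \'etale locally trivial fibration with fiber a connected component of $\OGr(n-2,2n-4)$.
\end{proposition}

\begin{proof}
A quadratic form on $\CC^{n+2}$ has an isotropic subspace of dimension $4$ if and only if its corank is at least $\ell$. If the corank is $\ell$, these subspaces contain the kernel, and correspond to the maximal isotropic subspaces of a non-degenerate form of rank $2n-4$. The two families of such subspaces are parameterized by the discriminant cover. By Lemmas \ref{lem-corank} and \ref{lem-connected}, the part $\Gamma'\subset\Gamma$ over $Z_A^\ell$ is therefore irreducible and has the stated fibration structure. Its dimension is $9-\binom{\ell+1}2+\binom{n-2}2=4n-9$.

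Let $U\in Z_A^k\cap\Omega$ with $k\le3$. The derivative of $q$ gives a map from the tangent space of $\Omega$ at $U$ to $\Sym^2(\ker q_U)^\vee$. Its kernel is the tangent space of $Z_A^k$, so it is surjective by (E1). After trivializing $\cW$ near $U$, this means that
\[\Omega\times\mathrm{GL}_{n+2}\to\Sym^2(\CC^{n+2})^\vee,\qquad(U',g)\mapsto g^*q_{U'},\]
is smooth. Over the target, the scheme of pairs (form, isotropic $4$-space) is a vector bundle over $\Gr(4,n+2)$, and its general point has corank $\ell$. By smooth base change, the part of $\Gamma$ where $U\notin Z_A^4$ is smooth, and $\Gamma'$ is dense in it.

If $U\in Z_A^4$, the subspaces $R$ whose image in $\cW_U/\ker q_U$ has dimension $i$ form a family of dimension $4i+\dim\OGr(i,n-2)$. So the fiber over $U$ has dimension $0,4,5,9$ for $n=3,4,5,6$, which is at most $4n-12$. Every component of $\Gamma$ has dimension at least $4n-9$, and $Z_A^4$ is finite. Hence $\Gamma$ is an irreducible local complete intersection, smooth in codimension $2$, and thus normal. Since $\wt Z_A^{\ge\ell}\to Z_A^{\ge\ell}$ is finite, the lift extends from $\Gamma'$ to $\Gamma$.
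\end{proof}

For $(U,R)\in\Gamma$, we have $V_6=V_5+U$, and therefore
\begin{equation}\label{eq-same}
\PP(R)\cap X=\PP(R)\cap\CGr.
\end{equation}
Let $\Gamma^\circ\subset\Gamma$ be the open subscheme where this intersection has dimension at most one.

\begin{proposition}\label{prop-three}
The assignment $[C]\mapsto(\beta(C),R)$ is an isomorphism $\HH_X^3\cong\Gamma^\circ$.
\end{proposition}

\begin{proof}
On $\HH_G^3$, the kernel $V_2$ of $V_5\otimes\oh\to\cI$ is a subbundle of rank $2$. The inclusion $\mu(R)\subset V_2\wedge V_5$ holds at each point by Lemma \ref{lem-types}(2). As $\HH_G^3$ is reduced, it is an inclusion of bundles, and it remains one on $\HH_X^3$. There, $U=\ker(V_6\otimes\oh\to\cI)$ is a subbundle of rank $3$ with $U\cap V_5=V_2$. We obtain a morphism $\HH_X^3\to\Gamma^\circ$.

Conversely, for $(U,R)\in\Gamma$ the map $R\to V_2\otimes V_5/V_2$ is a $2\times3$ matrix of linear forms. Its minors span the restrictions of the Pl\"ucker quadrics. So over $\Gamma^\circ$, the schemes \eqref{eq-same} form a flat family of CM twisted cubics of rank $3$. This gives the inverse morphism.
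\end{proof}

\section{Double EPW cubes as MRC quotients}\label{sec-mrc}

It remains to prove that $\HH_X^3$ is dense in $\HH_X$. The cubics not covered by Section \ref{sec-cubics} are those whose span meets $X$ in dimension at least two, so we first study surfaces of small degree.

\subsection{Planes and quadrics in GM fourfolds}
In this subsection, $X$ is a fourfold. In the Grothendieck group we have
\[[T_X]=5[\cU^\vee]-[\cU\otimes\cU^\vee]-[\oh(1)]-[\oh(2)],\]
so $\mathrm{ch}_2(T_X)=-H^2-c_2(\cU)$. For a surface $S\subset X$, put $c(S)=c_2(\cU)\cdot S$. It is non-negative because $\cU^\vee$ is globally generated. For a plane $P$ and a quadric surface $S$ in $X$, we get
\begin{equation}\label{eq-chern}
c_1(N_{P/X})=-1,\quad c_2(N_{P/X})=3+c(P),\qquad c_1(N_{S/X})=0,\quad c_2(N_{S/X})=2+c(S).
\end{equation}

\begin{lemma}\label{lem-planes}\leavevmode
\begin{enumerate}
\item $X$ contains finitely many planes.
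\item $F_1(X)$ has pure dimension $3$. The lines meeting a given plane $P\subset X$ form a family of dimension at most $2$.
\item For a line $L\subset P$, there is at most one $\PP^3$ containing $P$ and tangent to $X$ along $L$. It exists if and only if $N_{P/X}|_L\cong\oh(1)\oplus\oh(-2)$, and this happens for some $L\subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Two distinct planes have intersection number $0$ or $1$, unless they meet in a line $L$. In that case the number is $\deg N_{L/X}-2=-2$. Since $P^2\ge3$ by \eqref{eq-chern}, a plane cannot move.

(2): Every component of $F_1(X)$ has dimension at least $\chi(N_{L/X})=3$. Take an irreducible family of lines of dimension at least $3$. If it does not cover $X$, it sweeps out a threefold. By \cite{Seg48}, this threefold is a $\PP^3$, a quadric, or a one-parameter family of planes. This is impossible by (1) and because divisors on $X$ have degree divisible by $10$. So the general line of the family is free. Hence the family is dense in a component of dimension $3$, and its general line misses $P$ \cite[II.3.7, II.3.11]{Kol96}.

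(3): The bundle $N_{P/X}(-1)$ is a subbundle of $(W/\hat P)\otimes\oh_P$, and the $3$-spaces in question are the points of $\PP(H^0(N_{P/X}(-1)|_L))$. The splitting type of $N_{P/X}|_L$ is therefore $(0,-1)$ or $(1,-2)$, which gives the first two claims. A rank $2$ bundle on $\PP^2$ with type $(0,-1)$ on every line is $\oh\oplus\oh(-1)$ or $\Omega^1(1)$ \cite{VdV72}. Both have $c_2\le1$, so \eqref{eq-chern} gives the last claim.
\end{proof}

\begin{lemma}\label{lem-quadrics}\leavevmode
\begin{enumerate}
\item There are finitely many quadric surfaces $S\subset X$ with $\langle S\rangle\not\subset\CGr$, and none if $A$ is general. They have $c(S)=1$.
\item If $X$ is ordinary, exactly one quadric surface $S\subset X$ has $\langle S\rangle\subset\CGr$. Its span is $\PP(V_1\wedge V_5)$, where $V_1$ is the kernel of a generator of $W_0^\perp$. We call it the \emph{$\sigma$-quadric}.
\item If $X$ is special, the quadric surfaces with $\langle S\rangle\subset\CGr$ consist of a one-dimensional family and one more surface, which has $c(S)=2$.
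\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle S\rangle=\PP(R)$. By (G2), we have $S=\PP(R)\cap X$.

(1): Here $p|_R=f\lambda$, where $f$ is the equation of $S$ and $\lambda\ne0$. By \eqref{eq-syz}, $R$ is a hyperplane in $W_{\wedge^2V_4}$ for $V_4=\ker\lambda$. The kernel of $V_6\to\Sym^2R^\vee$ is $U_5=V_4\oplus\CC v_0$ for some $v_0\notin V_5$. The form $q_{v_0}$ on the $5$-dimensional space $W_{\wedge^2V_4}$ vanishes on $R$, so its corank is at least $3$. By Lemma \ref{lem-corank}(2) and (E4), there are finitely many such $U_5$, and none for general $A$. Each gives two hyperplanes $R$. Finally, $S=\PP(R)\cap\CGr$ misses $[\nu]$, so $\nu\notin R$. Thus $S$ projects isomorphically onto a linear section of $\Gr(2,V_4)$, and $c(S)=1$.

(2) and (3): If $\PP(R)\subset\CGr$, then $\mu(R)\subset W_0$ is contained in some $V_1\wedge V_5$ or $\wedge^2V_3$. If $X$ is ordinary, then $\dim\mu(R)=4$, which gives (2).

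If $X$ is special, $W_0^\perp$ is a pencil. By (G1), $W_0\cap(V_1\wedge V_5)$ has dimension $3$ when $V_1$ lies on the conic of kernels, and dimension $2$ otherwise. This gives the one-dimensional family. A subspace $V_3$ with $\wedge^2V_3\subset W_0$ contains all the kernels, so it is the span of the conic. Conversely, this span is isotropic for the whole pencil, because any two kernels are orthogonal for two forms generating the pencil. The corresponding $S$ is a double cover of $\Gr(2,V_3)$, so $c(S)=2$.
\end{proof}

\subsection{Limits of cubics of rank three}

\begin{proposition}\label{prop-dense}
For every GM variety $X$, the open subscheme $\HH_X^3$ is non-empty and dense in $\HH_X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-zero-locus}, a subset of dimension less than $4n-9$ contains no component of $\HH_X$. For $[C]\in\HH_X$, put $D=\langle C\rangle\cap X$.

\smallskip
\textbf{Step I}. \emph{Threefolds.}
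Here $X$ contains no surface of degree less than $10$, so $\HH_X=\HH_X^\circ$ and $\Phi=\Phi^\circ$. Lines on $X$ are not free, and $X$ contains no plane, so $\dim F_1(X)\le1$. Propositions \ref{prop-two} and \ref{prop-one} give $\dim(\HH_X\setminus\HH_X^3)\le2$, so $\HH_X^3$ is dense. Moreover $\Phi\ne\varnothing$ by (G3), so $\HH_X\ne\varnothing$. Taking linear sections, we get non-emptiness in all dimensions.

\smallskip
\textbf{Step II}. \emph{Fourfolds.}
The same propositions and Lemma \ref{lem-planes}(2) give $\dim(\HH_X^\circ\setminus\HH_X^3)\le6$. If $[C]\notin\HH_X^\circ$, then by (G2) either $D$ is an integral quadric surface, or $D$ contains a plane. In the first case, $D$ moves in dimension at most $1$ by Lemma \ref{lem-quadrics}. The cubics on $D$ form one or two linear systems of dimension $5$. So these cubics form a family of dimension at most $6$.

In the second case, we claim that there are a plane $P=\{x=0\}\subset D$ and a line $L\subset C$ with
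\begin{equation}\label{eq-plane}
I_2(D)\subset xI_1(L)\subset I_2(C).
\end{equation}
Indeed, $I_2(D)=xJ$ for a non-zero space $J$ of linear forms, and $J\subset(I_C:x)$. We apply Lemma \ref{lem-factor}(1) if $\dim J\ge2$. If $\dim J=1$, we apply Lemma \ref{lem-factor}(3), exchanging the two factors if necessary.

The pair $(P,L)$ determines $\langle C\rangle$. This is clear if $L\not\subset P$. If $L\subset P$, then \eqref{eq-plane} shows that $\langle C\rangle$ is tangent to $X$ along $L$, and Lemma \ref{lem-planes}(3) applies. The pairs $(P,L)$ move in dimension at most $2$ by Lemma \ref{lem-planes}. By Lemma \ref{lem-factor}(1), these cubics form a family of dimension at most $2+4$. Hence $\dim(\HH_X\setminus\HH_X^3)\le6$.

\smallskip
\textbf{Step III}. \emph{Fivefolds and sixfolds.}
We use induction on $n$. If $C$ lies on a smooth hyperplane section $X'$, then $[C]$ is in the closure of $\HH_{X'}^3\subset\HH_X^3$. So it suffices to bound the family of cubics that lie on no smooth hyperplane section.

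A general hyperplane section through $\langle C\rangle$ is smooth outside $D$. Let $D_e\subset D$ be the locus where the tangent space of $D$ has dimension $e$. Being singular at a given point of $D_e$ imposes $n-e$ conditions on the hyperplane. So the general section is smooth if $\dim D_e<n-e$ for all $e\le3$. This is automatic for $e\le2$, as $\dim D_e\le e$. The set $D_3$ is the intersection of the singular loci of the quadrics defining $D$. By (G2), only two cases remain.

If $n=6$ and $D=\PP^3$, the cubics form a family of dimension at most $12<15$ by (G2).

If $n=5$ and $D$ is a double plane, let $P=D_{\mathrm{red}}$. The count above, applied to hyperplanes through $P$, shows that $P$ lies on a smooth hyperplane section. That section contains finitely many planes, and lying in a hyperplane is three conditions on a plane. So planes in $X$ move in dimension at most $3$. Given $P$, the span of $D$ is a point of $\PP(H^0(N_{P/X}(-1)))$. Here $N_{P/X}(-1)$ is a non-trivial rank $3$ subbundle of a trivial bundle, so this projective space has dimension at most $1$. Finally, Lemma \ref{lem-factor} shows that $C$ is determined by a line in $P$ and a point of $\PP^4$. The total is at most $3+1+2+4=10<11$.
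\end{proof}

\subsection{The components of the Hilbert scheme}
We can now prove the first two theorems of the introduction.

\begin{theorem}\label{thm-all}
Let $X$ be a GM variety of dimension $n$. Then $\HH_X$ is an integral local complete intersection of dimension $4n-9$, birational to $\Gamma$. The morphism $\Gamma\to\wt Z_A^{\ge6-n}$ induces a dominant rational map $\alpha$ lifting $\beta$. Over a dense open subset, this morphism is \'etale locally trivial with fiber a point, $\PP^1$, $\PP^3$, or a smooth quadric sixfold, for $n=3,4,5,6$ respectively.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-gamma}, \ref{prop-three} and \ref{prop-dense}, the scheme $\HH_X$ is irreducible and generically smooth of dimension $4n-9$, and it shares a dense open subscheme with $\Gamma$. By Lemma \ref{lem-zero-locus} it is a local complete intersection, so it is reduced. The listed fibers are the connected components of $\OGr(i,2i)$ for $i=1,2,3,4$.
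\end{proof}

\begin{theorem}\label{thm-mrc}
Let $X$ be a GM fourfold. The irreducible components of $\Hilb_X$ are the closure of $\HH_X$ and, for each plane in $X$, one component birational to $\PP^9\times X$. The map $\alpha\colon\HH_X\dashrightarrow\wt C_X$ is birationally a conic bundle and is the MRC quotient map. In particular, Theorem \ref{intro-1} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-all}, $\alpha$ is birationally a conic bundle. By (E3), its base is not uniruled. So $\alpha$ is the MRC quotient map.

A non-CM twisted cubic on $X$ is given by a plane cubic $C_0\subset X$, a point $x\in X$, and a surjection $I_{C_0/X}\to\CC_x$ up to scalar. As $X$ is cut out by quadrics, the plane $P$ of $C_0$ lies in $X$. For fixed $P$, these data are parameterized by the projectivization of the ideal sheaf of the universal cubic in $|\oh_P(3)|\times X$. The universal cubic is smooth, so this projectivization is the blow-up of $\PP^9\times X$ along it. It maps injectively to $\Hilb_X$.

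The images are disjoint irreducible closed subsets of dimension $13$, and they do not meet $\HH_X$. They are finite in number by Lemma \ref{lem-planes}(1). Hence they are the remaining components. They are rationally connected because $X$ is Fano.
\end{proof}

\section{Smoothness of the Hilbert scheme}\label{sec-smooth}

In this last section, $X$ is a GM fourfold. We know that $\HH_X$ is integral of dimension $7$. The results of Sections \ref{sec-cubics} and \ref{sec-three} control its singularities in $\HH_X^\circ$, so we begin with cubics on quadric surfaces.

\subsection{Cubics on quadric surfaces}

\begin{lemma}\label{lem-bad-quadric}
Let $S\subset X$ be an integral quadric surface. If $\HH_X$ is smooth at every CM cubic on $S$, then $S$ is smooth and $c(S)=0$.
\end{lemma}

\begin{proof}
Put $N=N_{S/X}$ and $\cS=I_{L/S}(-1)$ for a line $L\subset S$. The space $\Pi=\PP(\Hom(\cS,\oh_S))\cong\PP^5$ carries a family of CM twisted cubics, with
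\begin{equation}\label{eq-family}
0\to\cS\boxtimes\oh_\Pi(-1)\to\oh_{S\times\Pi}\to\oh_\cC\to0.
\end{equation}
Let $e=0$ if $S$ is smooth and $e=1$ if $S$ is a cone. For $i=1,2$, Serre duality gives $\Ext^i_S(\cS,\oh_S)=0$. We also have $\Ext^i_S(\cS,\cS)=\CC^e$. Indeed, $\oh_S$ has no higher cohomology, and the non-free reflexive module of rank one over an $A_1$ singularity has one-dimensional self-extensions in each positive degree. So for $[C]\in\Pi$ we have
\[\Hom_S(\cS,\oh_C)=\CC^{5+e},\qquad\Ext^1_S(\cS,\oh_C)\cong\Ext^2_S(\cS,\cS).\]
Applying $\Hom_S(-,\oh_C)$ to $0\to N^\vee|_C\to I_{C/X}|_S\to\cS\to0$ gives an exact sequence
\[0\to\CC^{5+e}\to T_{[C]}\HH_X\to H^0(N|_C)\xrightarrow{\ \delta_C\ }\Ext^2_S(\cS,\cS).\]
Since $\chi(N|_C)=2$, smoothness at $[C]$ forces $H^1(N|_C)=0$ and the surjectivity of $\delta_C$.

Thus $\mathcal N=\pi_*(N|_\cC)$ is a vector bundle of rank $2$ on $\Pi$. Put $d=2+c(S)$. By \eqref{eq-chern} and Riemann--Roch, $\chi(N)=2-d$, and so $\chi(N\otimes\cS)=-d$. By \eqref{eq-family}, the total Chern class of $\mathcal N$ is $(1-h)^d$, where $h$ is the hyperplane class of $\Pi$. Since $c_3(\mathcal N)=0$, we get $d=2$. That is, $c(S)=0$ and $c_2(\mathcal N)=h^2$.

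The same exact sequence on $S\times\Pi$ shows that the maps $\delta_C$ form a morphism of bundles. Its target is the relative $\Ext^2$ of $\cS\boxtimes\oh_\Pi(-1)$ with itself, which is $\oh_\Pi^{\oplus e}$. As $c_2(\mathcal N)\ne0$, there is no surjection $\mathcal N\to\oh_\Pi$. Hence $e=0$.
\end{proof}

Now assume that $X$ is ordinary and that its $\sigma$-quadric $S$ is smooth. The CM cubics on $S$ form
\[\Pi_\sigma=|\oh_S(1,2)|\sqcup|\oh_S(2,1)|\cong\PP^5\sqcup\PP^5.\]
The map $V_5\otimes\oh\to\cI$ vanishes along $\Pi_\sigma$. For $[C]\in\Pi_\sigma$ and $t\in T_{[C]}\HH_X$, let $p_t\colon V_5\to I_2(C)$ be its derivative in the direction $t$.

\begin{lemma}\label{lem-sigma}
In this situation, $\HH_X$ is smooth along $\Pi_\sigma$. If $t$ is not tangent to $\Pi_\sigma$, then $I_2(C)$ is spanned by $p_t(V_5)$ and the equation of $S$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_5$ of $V_5$ such that $\mu|_R=v_1\wedge\sum_{i\ge2}u_iv_i$, where the $u_i$ are coordinates on $R$. Differentiating \eqref{eq-syz} gives $p_t(v_1)=0$ and $\sum_{i\ge2}u_i\,p_t(v_i)=0$. So $p_t$ is an element of the $2$-dimensional space of linear syzygies of $I_2(C)$.

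Suppose that $p_t=0$. Then the first-order deformation of $\langle C\rangle$ stays in $\Gr(2,V_5)\cap\PP(W_0)$. The Hilbert scheme of $3$-spaces in $\Gr(2,V_5)$ is $\PP(V_5)$. The $3$-spaces in $\PP(W_0)$ are defined there by the linear equations $\omega(v,-)=0$, where $\omega$ generates $W_0^\perp$, so they form one reduced point. Hence $\langle C\rangle$ does not move, and $t\in H^0(N_{C/S})=T_{[C]}\Pi_\sigma$. It follows that $\dim T_{[C]}\HH_X\le5+2$, which proves smoothness.

If $t$ is not tangent to $\Pi_\sigma$, then $p_t$ is a non-zero linear syzygy. A pencil of quadrics containing the irreducible quadric $S$ has no linear syzygy, so it cannot contain $p_t(V_5)$.
\end{proof}

\subsection{The criterion and the resolution of the quotient map}

\begin{theorem}\label{thm-smooth}
The scheme $\Hilb_X$ is smooth if and only if conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{intro-3} hold. They hold for general $X$, and they imply that $X$ is ordinary and contains no plane.
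\end{theorem}

\begin{proof}
By (E3), condition (a) means that $Z_A^4=\varnothing$. For general $X$, it holds by (E1). Condition (b) holds for general $X$ by \cite[Proposition 5.3]{DK19}. So does (c), by Lemma \ref{lem-quadrics} and because a general $Q$ meets $\PP(V_1\wedge V_5)$ transversally.

\smallskip
\textbf{Step I}. \emph{The conditions are sufficient.}
By Lemma \ref{lem-planes}(3), a plane in $X$ would contain a line with $H^1(N_{L/X})\ne0$. This would be a singular point of the threefold $F_1(X)$. So (b) implies that $X$ contains no plane, and $\Hilb_X=\HH_X$. By Lemma \ref{lem-quadrics}, (c) implies that $X$ is ordinary and $\HH_X\setminus\HH_X^\circ=\Pi_\sigma$.

Now $\HH_X$ is smooth along $\Pi_\sigma$ by Lemma \ref{lem-sigma}. It is smooth along $\HH_X^3$ by Propositions \ref{prop-gamma} and \ref{prop-three}, and along $\HH_X^2$ by Proposition \ref{prop-two}. Finally, $\Theta$ is locally defined by one equation, and is smooth of dimension $6$ by Proposition \ref{prop-one}. So $\HH_X$ is smooth along $\Theta$ as well.

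\smallskip
For the rest of the proof, assume that $\Hilb_X$ is smooth.

\smallskip
\textbf{Step II}. \emph{$X$ contains no plane, and \textup{(c)} holds.}
Suppose that $P\subset X$ is a plane. By Lemma \ref{lem-planes}(3), some $\PP^3\supset P$ is tangent to $X$ along a line $L\subset P$. Choose coordinates $x,y,z,u$ on it with $P=\{x=0\}$ and $L=\{x=z=0\}$. The quadrics of $V_6$ restrict to combinations of $x^2$ and $xz$. So for $t\ne0$, the ideal $(x^2,xz,xy+tzu)$ defines a CM twisted cubic on $X$. Its limit at $t=0$ lies on the quadrics $x^2,xz,xy$, so it is not CM. Thus two components of $\Hilb_X$ meet, a contradiction.

All quadric surfaces in $X$ are therefore integral. By Lemmas \ref{lem-bad-quadric} and \ref{lem-quadrics}, $X$ is ordinary, and its only quadric surface is the $\sigma$-quadric $S$, which is smooth. This is (c). We also obtain
\begin{equation}\label{eq-complete}
\Phi^\circ=\Phi,\qquad\Gamma^\circ=\Gamma.
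\end{equation}
Indeed, the only $\PP^3$ meeting $X$ in dimension at least two is $\langle S\rangle=\PP(V_1\wedge V_5)$. It lies in no $\PP(\wedge^2V_4)$, and it does not satisfy \eqref{eq-same}.

\smallskip
\textbf{Step III}. \emph{Condition \textup{(a)} holds.}
Suppose that $U\in Z_A^4$. Then $U\in\Omega$ by (E5), and $(U,\ker q_U)\in\Gamma$. At this point, the differential of the $10$ equations of $\Gamma$ factors through the $9$-dimensional tangent space of $\Omega$. So the tangent space of $\Gamma$ has dimension at least $8$. But $\Gamma\cong\HH_X^3$ by \eqref{eq-complete}, a contradiction.

\smallskip
\textbf{Step IV}. \emph{Condition \textup{(b)} holds.}
The Cartier divisor $\Theta\cong\Phi$ is smooth and projective over $F_1(X)$. Suppose that $[L]\in F_1(X)$ is singular, and let $B$ be the fiber over it, a smooth projective threefold. We have an exact sequence
\[0\to (T_{[L]}F_1(X))^\vee\otimes\oh_B\to\Omega^1_\Theta|_B\to\Omega^1_B\to0.\]
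The middle term is locally free of rank at least $7$ and is a quotient of $\Omega^1_{\HH_X}|_B$. So the two are equal, and $\omega_{\HH_X}|_B\cong\omega_B$. Also $\omega_\Theta|_B\cong\omega_B$, since $\Theta\to F_1(X)$ is a smooth morphism of Gorenstein schemes. By adjunction, $\oh(\Theta)|_B$ is trivial.

By Proposition \ref{prop-one}(2), $\det\cI\otimes\oh(-\Theta)$ is globally generated on $\HH_X^\circ$. So $\det\cI|_B$ is globally generated. However, by Proposition \ref{prop-one}(1), it restricts to $\oh(-1)$ on the planes in $B$ obtained by fixing $V_4$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm-blowup}
Assume that $\Hilb_X$ is smooth. Then the indeterminacy locus of $\alpha$ is $\Pi_\sigma\cong\PP^5\sqcup\PP^5$, and $\alpha$ extends to a morphism
\[\hat\alpha\colon\mathrm{Bl}_{\Pi_\sigma}\Hilb_X\to\wt C_X.\]
Let $\wt C_X^\circ\subset\wt C_X$ be the preimage of $\Omega$. Its complement has dimension at most $3$, and $\hat\alpha$ is a smooth $\PP^1$-fibration over $\wt C_X^\circ$.
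\end{theorem}

\begin{proof}
The composition of $\beta$ with the Pl\"ucker embedding is given by the linear system $\wedge^3V_6\otimes\oh\to\det\cI$. By Proposition \ref{prop-one}(2), its base ideal is invertible on $\HH_X^\circ=\Hilb_X\setminus\Pi_\sigma$. So $\beta$ is a morphism there. By \eqref{eq-complete}, $\Theta$ is closed in $\Hilb_X$ and disjoint from $\Pi_\sigma$. Thus near $\Pi_\sigma$ the base locus is exactly $\Pi_\sigma$. It has codimension $2$, so $\beta$ is undefined at each of its points.

On the blow-up, let $s$ be a local equation of the exceptional divisor. The map $V_5\otimes\oh\to\cI$ is divisible by $s$. At the point of the exceptional divisor given by a normal vector $t$, the quotient is a non-zero multiple of $p_t$. By Lemma \ref{lem-sigma}, this quotient and $q_{v_0}$ generate $\cI$. So the base ideal is $(s^2)$, and $\beta$ extends to the blow-up. Since $\wt C_X\to Z_A^{\ge2}$ is finite and our varieties are normal, $\alpha$ is defined wherever $\beta$ is.

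By (E5), $Z_A^{\ge2}\setminus\Omega$ is contained in the image of $F_1(X)$ under $L\mapsto V_3(L)$. So it has dimension at most $3$. The variety $\HH_X^3\cong\Gamma$ is proper over $\wt C_X^\circ$ and dense in $\hat\alpha^{-1}(\wt C_X^\circ)$, hence equal to it.

The fibers over points above $Z_A^2$ are the families of lines of one ruling of a smooth quadric surface. The reduced fiber over the point above $U\in Z_A^3$ is the smooth conic defined by $q_U$ in $\PP(\cW_U/\ker q_U)$. So $\Gamma\to\wt C_X^\circ$ is an equidimensional morphism of smooth varieties, and is flat with CM fibers. The line bundle $\det R^\vee$ has degree $2$ on the reduced fibers of both kinds. Hence all fibers are reduced, and they are isomorphic to $\PP^1$.
\end{proof}

\end{document}
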